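\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\begin{document}

\title[Essential covers by scaling]{A short proof that essential covers of the cube are large}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An essential cover of the $n$-cube is a minimal cover of its vertices by
hyperplanes whose equations together involve all $n$ variables.
Yehuda and Yehudayoff showed that such a cover has $\Omega(n^{0.52})$ members.
We give a short and self-contained proof, which yields the bound $(n/4)^{2/3}$.
It needs no plank lemma, no analysis of scales and no tail estimates.
\end{abstract}

\maketitle

\section{Introduction}

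Think of the $n$-cube as the point set $\{\pm1\}^n \subset \R^n$.
Two opposite facets contain all of it, so covering it by hyperplanes is easy
if we may ignore all coordinates but one.
{\em How large is a cover that truly uses every coordinate?}
The following definition makes the question precise.

\begin{definition}[Linial and Radhakrishnan~\cite{LR}]
For $i \in [k]$, let $h_i = \{z \in \R^n : \langle z, v_i\rangle = \mu_i\}$
be a hyperplane. The family $h_1,\ldots,h_k$ is an essential cover when
\begin{enumerate}
\item[(E1)] its union contains $\{\pm1\}^n$;
\item[(E2)] each coordinate is non-zero in at least one of $v_1,\ldots,v_k$;
\item[(E3)] each $h_i$ contains a vertex that lies on no other member of the family.
\end{enumerate}
\end{definition}

Write $e(n)$ for the least size of an essential cover.
Linial and Radhakrishnan placed it between $\Omega(\sqrt n)$ and
$\lceil n/2\rceil+1$.
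Yehuda and Yehudayoff~\cite{YY} raised the lower bound to $\Omega(n^{0.52})$.
Their method was refined by Araujo, Balogh and Mattos~\cite{ABM}, who reached
$\Omega(n^{5/9}/(\log n)^{4/9})$, and streamlined by Sauermann and Xu~\cite{SX},
who reached $\Omega((n/\log n)^{2/3})$.

In another direction, Saxton~\cite{Sax} showed that a linear bound would follow
from a Hall-type conjecture on permanents.
The very recent preprint~\cite{WPC} states a theorem of this type,
and with Saxton's reduction it implies a linear bound.
We therefore claim no record.
We have seen only the concluding section of~\cite{WPC};
we do not use its result, and cannot compare our proof with the one given there.
Our aim is a brief and elementary proof of the theorem of~\cite{YY}.

\begin{theorem*}
For every $n \geq 1$, we have $e(n) \geq (n/4)^{2/3}$.
In particular, $e(n) \geq \Omega(n^{0.52})$.
\end{theorem*}

The proofs in~\cite{YY,ABM,SX} share a plan.
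They delete columns from the matrix of normals until some of the rows,
once normalized, form a block with light columns.
These rows are handled by Bang's lemma~\cite{Bang}, random rounding and concentration.
Other rows have entries of many different scales, and call for anti-concentration.
A further analysis shows that the deletions do not exhaust the columns.

All this would be easier if a heavy column could simply be shrunk.
But rescaling a column destroys a cover.
{\em What survives rescaling?}
The set of monomials in the product of the linear forms does,
and one multilinear monomial is enough to produce an uncovered vertex.
So we are free to rescale.
A compactness argument then makes the columns light, with no exceptional rows,
and a short induction finds the monomial.

Several ingredients are borrowed.
The target of unit rows and light columns, and Phase~I below, come from~\cite{YY,SX}.
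The passage to multilinear monomials is a case of the Combinatorial
Nullstellensatz~\cite{Alon}, and underlies the approaches of~\cite{LR,Sax}.
The sparsity bound in Lemma~\ref{lem:sparse} is from~\cite{LR}.
Claim~\ref{clm:updown} is a weighted form of the classical commutation rule for the
up and down operators of the Boolean lattice (see e.g.~\cite{Pro}).
The rescaling is in the spirit of Sinkhorn's~\cite{Sin}, and the induction is
modeled on the proof of the local lemma~\cite{EL}.
Everything that the theorem needs is proved below.

\subsection{Applications}
Yehuda and Yehudayoff point out that two results in proof complexity can be
expressed through $e(n)$.
These are the bound $2^{\Omega(e(n))}$ of Part and Tzameret~\cite{PT} for
tree-like resolution over linear equations,
and the bound $\Omega(e(n^2))$ of Dantchev, Galesi, Ghani and Martin~\cite{DGGM}
for stabbing planes refutations of Tseitin formulas on the $n \times n$ grid.
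The proof below can replace that of~\cite{YY} in both.

\section{Locating a missed vertex}

Suppose that $h_1,\ldots,h_k$ is an essential cover and that $n > 4k^{3/2}$.
We reach a contradiction by building, in two phases, a vertex $u$ that lies on
none of the hyperplanes.
Throughout, $x_T = \prod_{j \in T} x_j$, and such monomials are called multilinear.
Expectations are over independent uniform signs $x_j$.

\subsection{Obtaining structure}
Collect the normals as the rows of a $k \times n$ matrix $V = (v_{ij})$.
We need one fact about $V$, which is proved in Section~\ref{sec:scaling}.

\begin{definition}
A real matrix is spread if each of its rows has $\ell_2$-norm one and each of its
columns has $\ell_1$-norm at most $1/\sqrt8$.
\end{definition}

\begin{lemma}\label{lem:structure}
There is a non-empty set $N \subseteq [n]$ with the following property.
Let $K$ be the set of rows of $V$ that have a non-zero entry in the columns $N$.
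Then the $K \times N$ submatrix of $V$ can be made spread by multiplying its rows
and columns by positive numbers.
\end{lemma}

\subsection{Phase I}
We first choose the coordinates outside $N$.
By (E2), the set $K$ is non-empty.
Applying (E3) to one of its elements gives a vertex $u$ that avoids every $h_i$
with $i \notin K$.
The equations of these hyperplanes do not involve the coordinates in $N$,
so $u$ still avoids them however we change those coordinates.

\subsection{Phase II}
We now choose the coordinates in $N$ so as to avoid the hyperplanes in $K$.

\begin{lemma}\label{lem:monomial}
If $W = (w_{ij})$ is a spread $K \times N$ matrix, then some multilinear monomial
has a non-zero coefficient in $\prod_{i \in K} \sum_{j \in N} w_{ij}x_j$.
\end{lemma}

The theorem follows quickly.
Scaling a row or a column by a positive number multiplies each coefficient of
such a product by a positive number.
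So, by the two lemmas, there is $T \subseteq N$ of size $|K|$ such that $x_T$ has a
coefficient $c \neq 0$ in $\prod_{i \in K}\sum_{j \in N} v_{ij}x_j$.
This product is the top-degree part of
\[
g(x) = \prod_{i \in K}\Big(\sum_{j \in N} v_{ij}x_j
+ \sum_{j \notin N} v_{ij}u_j - \mu_i\Big).
\]
Every monomial of degree at most $|T|$, other than $x_T$, omits a variable of $T$.
Hence $\E[g(x)x_T] = c \neq 0$, and so $g(x) \neq 0$ for some $x \in \{\pm1\}^N$.
Replace the $N$ coordinates of $u$ by $x$.
Now $u$ avoids all $k$ hyperplanes, contrary to (E1).

To prove the lemma, we multiply polynomials modulo the squares $x_j^2$;
that is, we discard all monomials that are not multilinear.
For a multilinear $f = \sum_T c_T x_T$, let $\|f\|^2 = \sum_T c_T^2$, and let
$\partial_j f = \sum_{T \ni j} c_T x_{T \setminus \{j\}}$.
The next claim, verified in Section~\ref{sec:updown}, says that multiplication by
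a linear form cannot shrink $f$ much when the derivatives of $f$ are small.

\begin{claim}\label{clm:updown}
Let $f$ be multilinear and let $\ell = \sum_j a_j x_j$.
With the product taken modulo squares,
\[
\|\ell f\|^2 \geq \sum_j a_j^2 \big(\|f\|^2 - 2\|\partial_j f\|^2\big).
\]
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:monomial}]
Let $\ell_i = \sum_j w_{ij}x_j$.
For $I \subseteq K$, let $f_I$ be $\prod_{i \in I}\ell_i$ modulo squares,
with $f_\emptyset = 1$.
We prove by induction on $|I|$ that
\begin{equation}\label{eq:step}
\|f_{I \cup \{m\}}\|^2 \geq \tfrac12 \|f_I\|^2
\qquad \text{for all } m \in K \setminus I .
\end{equation}
This gives $\|f_K\|^2 \geq 2^{-|K|} > 0$, as required.

A term of $f_I$ that contains $x_j$ takes it from exactly one factor, so
\[
\partial_j f_I = \sum_{i \in I} w_{ij}\, f_{I \setminus \{i\}}\big|_{x_j = 0}.
\]
Setting $x_j = 0$ does not increase the norm, and
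$\|f_{I \setminus \{i\}}\| \leq \sqrt2\,\|f_I\|$ for $i \in I$ by the induction
hypothesis. (For $I = \emptyset$ the sum is empty, and no hypothesis is needed.)
Since $W$ is spread,
\[
\|\partial_j f_I\| \leq \sqrt2\,\|f_I\| \sum_{i \in I}|w_{ij}|
\leq \tfrac12 \|f_I\| .
\]
Claim~\ref{clm:updown} now yields~\eqref{eq:step}:
\[
\|\ell_m f_I\|^2 \geq \sum_j w_{mj}^2 \big(1 - \tfrac12\big)\|f_I\|^2
= \tfrac12\|f_I\|^2 . \qedhere
\]
\end{proof}

\section{Scaling the matrix}\label{sec:scaling}

The columns can be made light because the rows are sparse.
We prove this known fact by the standard computation that bounds total influence
by degree (cf.~\cite{NS}).

\begin{lemma}[\cite{LR}]\label{lem:sparse}
Each row of $V$ has at most $2k$ non-zero entries.
\end{lemma}

\begin{proof}
Fix $i$, and let $S$ be the support of $v_i$.
As a function on the cube, where $x_j^2 = 1$, write
\[
p(x) = \prod_{m \neq i}\big(\langle x, v_m\rangle - \mu_m\big)
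= \sum_{|T| < k} p_T x_T .
\]
This function is non-zero by (E3), and it vanishes outside $h_i$ by (E1).
Let $j \in S$, and let $x^{(j)}$ be $x$ with its $j$th sign flipped.
The vertices $x$ and $x^{(j)}$ cannot both lie on $h_i$, so
\[
0 = \E\big[p(x)p(x^{(j)})\big] = \sum_T p_T^2 - 2\sum_{T \ni j} p_T^2 .
\]
Summing over $j \in S$ gives
$|S| \sum_T p_T^2 = 2\sum_T |S \cap T|\,p_T^2 \leq 2k\sum_T p_T^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
For column multipliers $t \in [0,\infty)^n$, define the length of row $i$ and the
load of column $j$ by
\[
r_i(t) = \Big(\sum_j v_{ij}^2 t_j^2\Big)^{1/2}
\qquad\text{and}\qquad
\lambda_j(t) = \sum_i \frac{|v_{ij}|\,t_j}{1 + r_i(t)} .
\]
Let $D$ be the set of $t$ for which all loads are at most $1/\sqrt8$.
It is closed and contains the origin.

We claim that $D$ is unbounded.
By Lemma~\ref{lem:sparse} and Cauchy--Schwarz,
$\sum_j |v_{ij}|t_j \leq \sqrt{2k}\,r_i(t)$ for every $i$.
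As $n > 4k^{3/2}$, it follows that
\[
\sum_j \lambda_j(t) \leq k\sqrt{2k} < \frac{n}{\sqrt8} .
\]
So, at every $t \in D$, some column $j$ has load strictly below $1/\sqrt8$.
Increasing $t_j$ slightly keeps us in $D$, because the other loads can only go down.
Thus $\sum_j t_j$ has no maximum on the non-empty closed set $D$,
which must then be unbounded.

Choose $t^{(1)},t^{(2)},\ldots \in D$ with $\|t^{(s)}\|_2 \to \infty$ such that
$t^{(s)}/\|t^{(s)}\|_2$ converges to a unit vector $t$.
Let $N = \{j : t_j > 0\}$.
This set is non-empty, and the corresponding set $K$ consists exactly of the rows
with $r_i(t) > 0$.
For $i \in K$ and $j \in N$, put $w_{ij} = v_{ij}t_j / r_i(t)$.
The rows of this matrix are unit vectors, and for every $j \in N$,
\[
\sum_{i \in K}|w_{ij}|
= \lim_{s \to \infty}\sum_{i \in K}\frac{|v_{ij}|\,t^{(s)}_j}{1 + r_i(t^{(s)})}
\leq \frac1{\sqrt8} . \qedhere
\]
\end{proof}

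\section{Cross terms}\label{sec:updown}

Only Claim~\ref{clm:updown} is left.
It holds because multiplication and differentiation produce the same cross terms.

\begin{proof}[Proof of Claim~\ref{clm:updown}]
Write $f = \sum_T c_T x_T$, and use the inner product in which the monomials $x_T$
are orthonormal. Modulo squares, for $j \neq j'$,
\[
\langle x_j f, x_{j'} f\rangle
= \sum_{T \,:\, j,j' \notin T} c_{T \cup \{j\}}\,c_{T \cup \{j'\}}
= \langle \partial_j f, \partial_{j'} f\rangle ,
\]
while $\|x_j f\|^2 = \sum_{T \not\ni j} c_T^2 = \|f\|^2 - \|\partial_j f\|^2$.
Expanding the two squared norms below, we get
\[
\|\ell f\|^2 - \Big\|\sum_j a_j \partial_j f\Big\|^2
= \sum_j a_j^2\big(\|f\|^2 - 2\|\partial_j f\|^2\big),
\]
and the claim follows.
\end{proof}

\end{document}
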